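\documentclass[12pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\al}{\alpha}
\newcommand{\dec}[1]{[\![#1]\!]}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\srk}{srk}
\DeclareMathOperator{\sdrk}{sdrk}
\DeclareMathOperator{\codim}{codim}

\title{Strassen's direct sum conjecture for general tensors of unequal size}
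\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Strassen conjectured that the rank of a direct sum of two tensors is the sum of their ranks. Shitov found counterexamples, but these do not decide the conjecture for general cubical tensors. We prove that it holds for a general $m \times m \times m$ tensor and a general $n \times n \times n$ tensor whenever $n \geq 8m \geq 32$. The two summands may have any ranks up to the generic ranks, which are quadratic in the dimensions. We also show that a general large tensor has additive rank with every sufficiently small tensor, and we prove a symmetric version for cubic forms. The results hold over the real and the complex numbers. The proofs combine the substitution method with Sylvester's rank inequality and a count of the parameters in a decomposition.
\end{abstract}

\maketitle

\section{Introduction}

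We study tensors of order three over a field $\FF$, which is either $\RR$ or $\CC$. A tensor $\Tcal \in (\FF^n)^{\otimes 3}$ is an $n \times n \times n$ array. It is symmetric if permuting the three indices leaves it fixed, in which case we identify it with a cubic form in $n$ variables.

\begin{definition}
The {\em rank} $\rk \Tcal$ is the least number of terms in an expression $\Tcal = \sum_i a_i \otimes b_i \otimes c_i$ over $\FF$. If $\Tcal$ is symmetric, its {\em symmetric rank} $\srk \Tcal$ is the least number of terms in an expression $\Tcal = \sum_i a_i^{\otimes 3}$ over $\FF$. The {\em direct sum} of $\Scal \in (\FF^m)^{\otimes 3}$ and $\Tcal \in (\FF^n)^{\otimes 3}$ is the tensor $\Scal \oplus \Tcal \in (\FF^{m+n})^{\otimes 3}$ with diagonal blocks $\Scal$ and $\Tcal$, whose six other blocks are zero.
\end{definition}

The rank counts the multiplications in an optimal bilinear algorithm. Strassen~\cite{Str73} conjectured that nothing is saved by solving two independent problems together:
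\begin{equation}
\label{eqn:strassen}
\rk (\Scal \oplus \Tcal) = \rk \Scal + \rk \Tcal .
\end{equation}
Sch\"onhage~\cite{Sch81} disproved the analogue for border rank, and Shitov~\cite{Shi19} disproved the conjecture itself. Comon's conjecture, that $\rk \Tcal = \srk \Tcal$ for symmetric $\Tcal$, is also false~\cite{Shi20,WS23,Lov26}. The counterexamples to these two conjectures are special tensors, built by adjoining slices. They leave open what happens for tensors chosen at random.

Equation~\eqref{eqn:strassen} is known over $\CC$ when one summand has at most two slices~\cite{JT86}, has rank at most six~\cite{BPR20}, or is a Hankel tensor~\cite{Li26}. It is known when the rank of a summand is computed by the substitution method~\cite{LM17}, and for general tensors whose ranks are small enough to be detected by flattenings~\cite{CMM18}. For the additivity of symmetric rank, see~\cite{CCG12,Tei15}.

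These results do not reach a pair of general tensors. For $n \geq 4$, the generic rank of a complex $n \times n \times n$ tensor is
$$ \gamma(n) := \left\lceil \frac{n^3}{3n-2} \right\rceil , $$
see~\cite{Lic85}. This is quadratic in $n$, whereas the substitution method gives linear lower bounds, as does every linear flattening~\cite{EGOW18}. The lower bound $\gamma(n)$ comes from counting parameters. However, that count is not additive: a rank one term in a decomposition of $\Scal \oplus \Tcal$ has parameters in both blocks, and could contribute to both summands.

\bigskip

Our main result proves Strassen's conjecture for general tensors whose dimensions differ by a constant factor. We use the following notion of generality.

\begin{definition}
\label{def:general}
Let $n \geq 4$ and $1 \leq q \leq \gamma(n)$. A tensor in $(\FF^n)^{\otimes 3}$ is {\em general of rank $q$} if it equals $\sum_{i=1}^q a_i \otimes b_i \otimes c_i$, where the coordinates of the vectors $a_i, b_i, c_i \in \FF^n$ are algebraically independent over $\QQ$. Two such tensors form a {\em general pair} if the coordinates of all their vectors, taken together, are algebraically independent.
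\end{definition}

These conditions hold with probability one if the vectors are drawn from a distribution with a density. Such a tensor does have rank $q$, see Lemma~\ref{lem:general}.

\begin{theorem}
\label{thm:A}
Let $n \geq 8m \geq 32$. Let $\Scal \in (\FF^m)^{\otimes 3}$ and $\Tcal \in (\FF^n)^{\otimes 3}$ be a general pair, of any ranks $s \leq \gamma(m)$ and $q \leq \gamma(n)$. Then
$$ \rk (\Scal \oplus \Tcal) = \rk \Scal + \rk \Tcal . $$
In particular,~\eqref{eqn:strassen} holds on a dense Zariski open subset of $(\CC^m)^{\otimes 3} \times (\CC^n)^{\otimes 3}$.
\end{theorem}

To our knowledge, this is the first proof of~\eqref{eqn:strassen} for families of tensors in which both ranks are superlinear in the dimensions. The theorem also applies to two tensors of the same size, if one of the ranks is at most a constant fraction of the generic rank, see Corollary~\ref{cor:equal}. We do not settle the case of two tensors of the same size that both have the generic rank.

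Our second result removes all assumptions on the smaller summand. It need not be general, its rank need not be known, and it may depend on the larger summand.

\begin{theorem}
\label{thm:B}
Let $n \geq 8m \geq 32$ and let $\Tcal \in (\FF^n)^{\otimes 3}$ be general, of any rank $q \leq \gamma(n)$. Then every $\Scal \in (\FF^m)^{\otimes 3}$ satisfies
$$ \rk (\Scal \oplus \Tcal) \, \geq \, \rk \Scal + \rk \Tcal - \left\lceil \frac{m}{n} \rk \Scal \right\rceil . $$
If $n > 6m \rk \Scal$, then $\rk (\Scal \oplus \Tcal) = \rk \Scal + \rk \Tcal$.
\end{theorem}

We prove a symmetric version in Theorem~\ref{thm:C}. It shows that a cubic form that is general, or that satisfies Comon's conjecture, has additive symmetric rank with a general cubic form in sufficiently many variables.

Wang and Seigal~\cite{WS23} obtain lower bounds by applying Sylvester's rank inequality to the factor matrices of a decomposition. We apply it to the directions in which those matrices can vary. If $\Tcal$ is general, the rows of its factor matrices vary in many directions. These directions are linear relations among the terms of $\Scal$, and the zero blocks of $\Scal \oplus \Tcal$ make them nearly orthogonal to each other. This lets us use the substitution method in two factors at once, which shows that few terms are involved in $\Scal$ in an essential way. The substitution method and the use of transcendence degree to count parameters are classical, see~\cite[Chapters 5 and 6]{BCS97}.

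The paper is organised as follows. Section~\ref{sec:prelim} fixes notation and recalls the results that we use. Section~\ref{sec:bounds} gives three tools for studying a decomposition. We combine them in Section~\ref{sec:main} to prove Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:sym} treats the symmetric rank and ends with open problems.

\section{Preliminaries}
\label{sec:prelim}

Let $X_1, X_2, X_3$ be matrices with $r$ columns, and let $x_{j,k}$ be the $k$th column of $X_j$. We write
$$ \dec{X_1, X_2, X_3} := \sum_{k=1}^r x_{1,k} \otimes x_{2,k} \otimes x_{3,k} . $$
For row vectors $u,v,w \in \FF^r$, set $\langle u,v,w \rangle := \sum_k u_k v_k w_k$. The entries of $\dec{X_1,X_2,X_3}$ are the values of this form on a row of $X_1$, a row of $X_2$, and a row of $X_3$. For subspaces, $\langle E, E', E'' \rangle = 0$ means that the form vanishes on $E \times E' \times E''$.

\begin{definition}
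\label{def:relations}
Let $\{ i,j,l \} = \{ 1,2,3 \}$. The $i$th {\em relation space} of $(X_1,X_2,X_3)$ is
$$ R_i := \Big\{ u \in \FF^r \ \Big| \ \sum_{k=1}^r u_k \, x_{j,k} \otimes x_{l,k} = 0 \Big\} . $$
Equivalently, $u \in R_i$ if $\langle u,v,w \rangle = 0$ for all rows $v$ of $X_j$ and all rows $w$ of $X_l$.
\end{definition}

\begin{lemma}
\label{lem:relations}
If $\Scal = \dec{X_1,X_2,X_3}$, then $\dim R_i \leq r - \rk \Scal$.
\end{lemma}

\begin{proof}
The matrices $x_{j,k} \otimes x_{l,k}$ span a space of dimension $r - \dim R_i$. Choose a basis among them and expand the others in that basis. This writes $\Scal$ as a sum of $r - \dim R_i$ tensors of rank at most one.
\end{proof}

Let $P$ be a finite list of elements of $\FF$, such as the entries of some matrices or tensors, and let $K$ be a subfield of $\FF$. We denote the transcendence degree of $K(P)$ over $K$ by $\tau(P \mid K)$, and abbreviate $\tau(P \mid \QQ)$ to $\tau(P)$. We use the following standard facts, see~\cite[Chapter VIII]{Lan02}.

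\begin{itemize}
\item We have $\tau(P,Q \mid K) = \tau(P \mid K) + \tau(Q \mid K(P))$. Enlarging $K$ cannot increase $\tau(P \mid K)$.
\item If $P$ lies on a variety of dimension $e$ defined over $K$, then $\tau(P \mid K) \leq e$.
\item The derivations of $K(P)$ that vanish on $K$ form a vector space over $K(P)$ of dimension $\tau(P \mid K)$. Each one extends to any finitely generated extension field.
\end{itemize}

\begin{lemma}
\label{lem:columns}
Let $X \in \FF^{m \times r}$ and $J \subseteq [r]$. If the columns of $X$ outside $J$ lie in a subspace of dimension $g$, then
$$ \tau(X) \leq m |J| + g ( r - |J| + m - g ) . $$
\end{lemma}

\begin{proof}
Such matrices are parametrised over $\QQ$ by the columns in $J$, a point of the Grassmannian of $g$-dimensional subspaces, and $r - |J|$ vectors in that subspace. These contribute dimensions $m|J|$, $g(m-g)$, and $g(r-|J|)$.
\end{proof}

The dimensions of the relevant secant varieties are known.

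\begin{theorem}[\cite{Lic85,AH95}]
\label{thm:dimension}
For $n \geq 4$, the closure of the tensors of rank at most $q$ in $(\CC^n)^{\otimes 3}$ has dimension $\min \{ n^3, (3n-2) q \}$. For $n \geq 6$, the closure of the cubic forms in $n$ variables of symmetric rank at most $q$ has dimension $\min \{ \binom{n+2}{3}, nq \}$.
\end{theorem}

\begin{lemma}
\label{lem:general}
If $\Tcal \in (\FF^n)^{\otimes 3}$ is general of rank $q$, then
$$ n^3 \geq \tau(\Tcal) > (3n-2)(q-1) \qquad \text{and} \qquad \rk \Tcal = q . $$
A general pair satisfies $\tau(\Scal, \Tcal) = \tau(\Scal) + \tau(\Tcal)$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:dimension} gives $\tau(\Tcal) = \min \{ n^3, (3n-2)q \}$. This exceeds $(3n-2)(q-1)$, since $q \leq \gamma(n)$. A tensor of rank at most $q-1$ has transcendence degree at most $(3n-2)(q-1)$, so $\rk \Tcal = q$. The tensors of a general pair are polynomials in disjoint subsets of an algebraically independent set, which gives the last claim.
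\end{proof}

\section{Three tools for studying a decomposition}
\label{sec:bounds}

\subsection{Sylvester's rank inequality}

Sylvester's inequality states that $\rk AB \geq \rk A + \rk B - p$, when $A$ has $p$ columns. We need the following consequence and a refinement of it. We call $I \subseteq [r]$ {\em free} for a subspace $E \subseteq \FF^r$ if the coordinate projection $E \to \FF^I$ is surjective.

\begin{lemma}
\label{lem:sylvester}
Let $E, E' \subseteq \FF^r$ be subspaces and let $w \in \FF^r$ have support $J$. Assume that $\langle E, E', w \rangle = 0$.
\begin{itemize}
\item[(i)] We have $|J| \leq \codim E + \codim E'$.
\item[(ii)] There are disjoint sets $I$ and $I'$, free for $E$ and $E'$ respectively, such that $|I| = \dim E$ and $|I'| \geq |J| - \codim E'$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E_J$ and $E'_J$ be the projections to $\FF^J$. Their dimensions are at least $|J| - \codim E$ and $|J| - \codim E'$. If the rows of $M$ and $M'$ are bases of $E_J$ and $E'_J$, then $M \operatorname{diag}(w_J) (M')^{\mathsf T} = 0$. Sylvester's inequality gives $\dim E_J + \dim E'_J \leq |J|$, and~(i) follows.

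For (ii), choose $I_0 \subseteq J$ such that $E_J \to \FF^{I_0}$ is an isomorphism. Extend $I_0$ to a free set $I$ for $E$ of size $\dim E$. Then $I \cap J = I_0$, since $I_0$ is a maximal free subset of $J$. Suppose that $v \in E'$ vanishes on $J \setminus I_0$. For $k \in I_0$, there is some $u \in E$ with $u_k = 1$ that vanishes on the rest of $I_0$. Then $0 = \langle u,v,w \rangle = v_k w_k$, so $v$ vanishes on all of $J$. Hence $E'_J \to \FF^{J \setminus I_0}$ is injective, and $J \setminus I_0$ contains a free set for $E'$ of size $\dim E'_J$.
\end{proof}

\subsection{Substitution in two factors}

Adding elements of $R_1$ to the rows of $X_1$ does not change $\dec{X_1,X_2,X_3}$. The substitution method uses this freedom to remove terms. We can do the same in the second factor at the same time, provided the two sets of relations are orthogonal with respect to the rows of $X_3$. The next result allows orthogonality to fail in $g$ directions. It bounds the number of terms outside those directions, and hence the number of parameters in $X_3$.

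For a space $D \subseteq \FF^m$ of row vectors and $X \in \FF^{m \times r}$, we write $DX := \{ dX \mid d \in D \}$. The support of $DX$ is the union of the supports of its elements.

\begin{proposition}
\label{prop:substitution}
Let $\Scal = \dec{X_1,X_2,X_3}$ have rank $s$, where $X_j \in \FF^{m \times r}$ and $r = s + \rho$. Let $E_1 \subseteq R_1$ and $E_2 \subseteq R_2$ be subspaces of dimensions $\rho - e_1$ and $\rho - e_2$. Let $D \subseteq \FF^m$ have codimension $g$, and assume that $\langle E_1, E_2, DX_3 \rangle = 0$. Then the support $J$ of $DX_3$ satisfies
\begin{equation}
\label{eqn:support}
|J| \leq s + e_1 + e_2 + gm ,
\end{equation}
and
\begin{equation}
\label{eqn:parameters}
\tau(X_3) \leq ms + m(e_1 + e_2) + g(\rho + m^2) .
\end{equation}
The same holds after permuting the three factors.
\end{proposition}

\begin{proof}
Since $\FF$ is infinite, some $w \in DX_3$ has support $J$. Lemma~\ref{lem:sylvester}(ii) gives disjoint sets $I_1$ and $I_2$, free for $E_1$ and $E_2$, with
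$$ |I_1| = \rho - e_1 \qquad \text{and} \qquad |I_2| \geq |J| - s - e_2 . $$
For $j \in \{1,2\}$, choose $P_j \in \FF^{m \times r}$ with rows in $E_j$, such that $X_j + P_j$ vanishes in the columns $I_j$. Since $E_j \subseteq R_j$, we have
$$ \dec{X_1 + P_1, X_2 + P_2, X_3} = \Scal + \dec{P_1, P_2, X_3} . $$
The left hand side has at most $r - |I_1| - |I_2|$ non-zero terms. The tensor $\dec{P_1,P_2,X_3}$ lies in $\FF^m \otimes \FF^m \otimes D^\perp$, where $D^\perp$ is the $g$-dimensional annihilator of $D$. Its rank is therefore at most $gm$. Hence
$$ s \leq r - |I_1| - |I_2| + gm \leq 2s + e_1 + e_2 - |J| + gm , $$
which is~\eqref{eqn:support}.

The columns of $X_3$ outside $J$ lie in $D^\perp$. Lemma~\ref{lem:columns} and~\eqref{eqn:support} give
\begin{align*}
\tau(X_3) & \leq (m-g)|J| + g(s + \rho + m - g) \\
& \leq ms + (m-g)(e_1 + e_2) + g \big( \rho + (m-g)(m+1) \big) .
\end{align*}
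We have $e_1, e_2 \geq 0$ by Lemma~\ref{lem:relations}, and $(m-g)(m+1) \leq m^2$ if $g \geq 1$. This proves~\eqref{eqn:parameters}.
\end{proof}

\subsection{Differentiating a rank condition}

To apply Proposition~\ref{prop:substitution}, we need large orthogonal spaces of relations. The zero blocks of a direct sum supply only $n$ relations in each factor, while $\rho$ can be quadratic in $n$. The next lemma replaces a single relation by a space of relations, whose dimension is the transcendence degree of that relation. It is a form of the usual description of the tangent space to a determinantal variety. A subspace of $\FF^r$ is {\em defined over} a subfield $K$ if it has a basis in $K^r$.

\begin{lemma}
\label{lem:derivation}
Let $K \subseteq \FF$ be a subfield, let $X \in K^{m \times r}$, and let $R, U \subseteq \FF^r$ be subspaces defined over $K$. Fix $y \in R$ and set
$$ U' := \{ v \in U \mid \langle y, v, \FF^m X \rangle = 0 \}, \qquad D := \{ d \in \FF^m \mid \langle y, U, dX \rangle = 0 \} . $$
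Then $\codim D = \dim U - \dim U'$, and there is a subspace $E \subseteq R$ such that
$$ \dim E = \tau(y \mid K) \qquad \text{and} \qquad \langle E, U', DX \rangle = 0 . $$
\end{lemma}

\begin{proof}
The spaces $U'$ and $D$ are the two kernels of the bilinear form $(v,d) \mapsto \langle y, v, dX \rangle$ on $U \times \FF^m$. This gives the first claim, and shows that both are defined over $L := K(y)$.

Let $\delta$ be a derivation of $L$ that vanishes on $K$, applied to vectors entrywise. It maps $R \cap L^r$ into $R$ and $U \cap L^r$ into $U$, because these spaces are defined over $K$. The map $\delta \mapsto \delta y$ is $L$-linear and injective. Hence the $\FF$-span $E$ of the vectors $\delta y$ is a subspace of $R$ of dimension $\tau(y \mid K)$.

Take $v \in U'$ and $d \in D$ with entries in $L$. Applying $\delta$ to $\langle y, v, dX \rangle = 0$ gives
$$ \langle \delta y, v, dX \rangle + \langle y, \delta v, dX \rangle + \langle y, v, (\delta d) X \rangle = 0 . $$
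The second term vanishes since $\delta v \in U$ and $d \in D$. The third vanishes since $v \in U'$. Hence the first term is zero. Such vectors $v$ and $d$ span $U'$ and $D$.
\end{proof}

\section{Direct sums of general tensors}
\label{sec:main}

In this section, we show that a counterexample to Strassen's conjecture depends on few parameters. A decomposition with $s$ terms in the first block and $\rho$ terms in the second has $(3m-2)s + (3n-2)\rho$ parameters. Allowing terms to meet both blocks might be expected to increase this number. It decreases it instead.

\begin{theorem}
\label{thm:main}
Let $n \geq 8m \geq 32$, and let $\Scal \in (\FF^m)^{\otimes 3}$ and $\Tcal \in (\FF^n)^{\otimes 3}$ be any tensors. Write $\rk \Scal = s$ and $\rk(\Scal \oplus \Tcal) = s + \rho$. If $\rho < \rk \Tcal$ and $(3n-2) \rho \leq n^3$, then
$$ \tau(\Scal, \Tcal) \, \leq \, (3m-2) s + (3n-2) \rho - \frac{n}{2} . $$
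\end{theorem}

Set $r := s + \rho$ and fix a decomposition $\Scal \oplus \Tcal = \sum_{k=1}^r a_k \otimes b_k \otimes c_k$. Let $K_0$ be the field generated by the coordinates of its vectors. Choose $2r$ numbers $\lambda_k, \mu_k \in \FF$ that are algebraically independent over $K_0$, and replace $(a_k,b_k,c_k)$ by $(\lambda_k a_k, \mu_k b_k, \lambda_k^{-1} \mu_k^{-1} c_k)$. Split each of the three resulting factor matrices into its first $m$ rows $X_j \in \FF^{m \times r}$ and its last $n$ rows $Y_j \in \FF^{n \times r}$. Write $X = (X_1,X_2,X_3)$ and $Y = (Y_1,Y_2,Y_3)$. Then
$$ \Scal = \dec{X_1,X_2,X_3} \qquad \text{and} \qquad \Tcal = \dec{Y_1,Y_2,Y_3} , $$
and the six tensors that use both an $X_j$ and a $Y_j$ are zero. In particular, the rows of $Y_i$ lie in the relation space $R_i$ of $X$.

The vectors $a_k$ and $b_k$ are non-zero, so $K_0(X,Y)$ contains all $\lambda_k$ and $\mu_k$. The entries of $\Scal$ and $\Tcal$ lie in both $K_0$ and $\QQ(X,Y)$. Hence
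\begin{equation}
\label{eqn:scaling}
\tau(X,Y) \geq \tau(\Scal, \Tcal) + 2r .
\end{equation}

Let $K := \QQ(X)$. We define the {\em deficits}
$$ G_j := n \rho - \tau \big( Y_j \mid K(Y_1, \ldots, Y_{j-1}) \big) \qquad \text{and} \qquad G := G_1 + G_2 + G_3 . $$
The $n$ rows of $Y_j$ lie in $R_j$, which is defined over $K$ and has dimension at most $\rho$, by Lemma~\ref{lem:relations}. Hence $G_j \geq 0$. We have $\tau(X,Y) = \tau(X) + 3n\rho - G$. By~\eqref{eqn:scaling}, Theorem~\ref{thm:main} follows once we show that
\begin{equation}
\label{eqn:goal}
\tau(X) \leq 3ms + G - \frac{n}{2} .
\end{equation}
We prove this in three steps.
\begin{enumerate}
\item[Step 1.] Bound the number of parameters in each $X_l$ in terms of the deficits.
\item[Step 2.] Show that the decomposition splits if $G < n$.
\item[Step 3.] Prove~\eqref{eqn:goal} if $G \geq n$.
\end{enumerate}

\subsection{Step 1}

We apply Lemma~\ref{lem:derivation} to the rows of $Y_i$, one at a time.

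\begin{proposition}
\label{prop:step1}
Let $\{ i,j,l \} = \{ 1,2,3 \}$ with $i < j$. There are non-negative integers $e_1, \ldots, e_n$, $g_1, \ldots, g_n$, and $e$, with
\begin{equation}
\label{eqn:sums}
\sum_{\al=1}^n e_\al \leq G_i \qquad \text{and} \qquad \sum_{\al=1}^n g_\al \leq e \leq \frac{G_j}{n} ,
\end{equation}
such that every $\al \in [n]$ satisfies
\begin{equation}
\label{eqn:alpha}
\tau(X_l) \leq ms + m (e_\al + e) + g_\al (\rho + m^2) .
\end{equation}
Moreover, if $g_\al = 0$ then $X_l$ has at most $s + e_\al + e$ non-zero columns.
\end{proposition}

\begin{proof}
Let $y_1, \ldots, y_n$ be the rows of $Y_i$. Define subspaces $R_j = U_0 \supseteq U_1 \supseteq \cdots \supseteq U_n$ by
$$ U_\al := \{ v \in U_{\al-1} \mid \langle y_\al, v, \FF^m X_l \rangle = 0 \} . $$
The space $U_\al$ is defined over $K(y_1, \ldots, y_\al)$. Set
$$ e_\al := \rho - \tau \big( y_\al \mid K(y_1, \ldots, y_{\al-1}) \big), \qquad g_\al := \dim U_{\al-1} - \dim U_\al , $$
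and $e := \rho - \dim U_n$. These numbers are non-negative, since $R_i$ and $R_j$ have dimension at most $\rho$.

We have $\sum_\al e_\al = n\rho - \tau(Y_i \mid K) \leq G_i$ and $\sum_\al g_\al = \dim R_j - \dim U_n \leq e$. The block of $\Scal \oplus \Tcal$ formed from $Y_i$, $Y_j$, and $X_l$ is zero, so the rows of $Y_j$ lie in $U_n$. This space is defined over $K(Y_1, \ldots, Y_{j-1})$, because $i < j$. Hence $G_j \geq n\rho - n \dim U_n = ne$. This proves~\eqref{eqn:sums}.

Fix $\al$. Apply Lemma~\ref{lem:derivation} over the field $K(y_1, \ldots, y_{\al-1})$, with the matrix $X_l$, the spaces $R_i$ and $U_{\al-1}$, and the vector $y_\al$. It gives $E \subseteq R_i$ of dimension $\rho - e_\al$ and $D \subseteq \FF^m$ of codimension $g_\al$, with $\langle E, U_\al, DX_l \rangle = 0$. Since $U_n \subseteq U_\al$, Proposition~\ref{prop:substitution} applies to $E \subseteq R_i$ and $U_n \subseteq R_j$. Then~\eqref{eqn:parameters} is~\eqref{eqn:alpha}. If $g_\al = 0$, the support of $DX_l$ is the set of non-zero columns of $X_l$, and the last claim is~\eqref{eqn:support}.
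\end{proof}

\subsection{Step 2}

The numbers in Proposition~\ref{prop:step1} are integers. A small deficit forces some of them to vanish.

\begin{proposition}
\label{prop:step2}
If $G < n$, then $\rk \Tcal \leq \rho$.
\end{proposition}

\begin{proof}
Fix $l$ and apply Proposition~\ref{prop:step1}. By~\eqref{eqn:sums}, we have $e = 0$, every $g_\al$ is zero, and some $e_\al$ is zero. Hence the set $J_l$ of non-zero columns of $X_l$ has size at most $s$. On the other hand, $|J_1 \cap J_2 \cap J_3| \geq s$, because $\dec{X_1,X_2,X_3}$ has rank $s$. So the three sets are equal to one set $J$ of size $s$.

Each $R_i$ contains the $\rho$-dimensional space of vectors that vanish on $J$. It is equal to this space, by Lemma~\ref{lem:relations}. Hence $Y_i$ vanishes in the columns $J$, and $\Tcal = \dec{Y_1,Y_2,Y_3}$ has at most $\rho$ non-zero terms.
\end{proof}

\subsection{Step 3}

It remains to choose $\al$ well in~\eqref{eqn:alpha}.

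\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $G \geq n$, by Proposition~\ref{prop:step2} and the assumption $\rho < \rk \Tcal$. We prove~\eqref{eqn:goal} using $\tau(X) \leq \tau(X_1) + \tau(X_2) + \tau(X_3)$. As $l$ ranges over $\{1,2,3\}$, with $i<j$ the other two indices, the numbers $G_i + G_j$ sum to $2G$.

First assume that $G < n^2/2$. Then $\sum_\al g_\al < n/2$, so more than half of the indices $\al$ have $g_\al = 0$. One of these has $e_\al \leq 2G_i/n$. For that index,~\eqref{eqn:alpha} gives
$$ \tau(X_l) \leq ms + \frac{2m}{n} (G_i + G_j) . $$
Summing over $l$, and using $n \geq 8m$ and $G \geq n$, we obtain
$$ \tau(X) \leq 3ms + \frac{4m}{n} G \leq 3ms + \frac{G}{2} \leq 3ms + G - \frac{n}{2} . $$

Now assume that $G \geq n^2/2$. Averaging~\eqref{eqn:alpha} over all $\al$ gives
$$ \tau(X_l) \leq ms + \left( \frac{m}{n} + \frac{\rho + m^2}{n^2} \right) (G_i + G_j) . $$
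We have $\rho \leq n^3/(3n-2) \leq n^2/3 + n/4$. Since $n \geq 8m \geq 32$, it follows that
$$ 2 \left( \frac{m}{n} + \frac{\rho + m^2}{n^2} \right) \leq \frac14 + \frac23 + \frac{1}{64} + \frac{1}{32} = \frac{185}{192} < 1 - \frac{1}{32} . $$
Summing over $l$ gives $\tau(X) \leq 3ms + G - G/32$. Finally, $G/32 \geq n^2/64 \geq n/2$.
\end{proof}

\subsection{Additivity of the rank}

We now deduce the results from the introduction. In both proofs, we write $\rk \Scal = s$ and $\rk(\Scal \oplus \Tcal) = s + \rho$, so that $0 \leq \rho \leq q$. If $\rho \leq q-1$, then the hypotheses of Theorem~\ref{thm:main} hold, by Lemma~\ref{lem:general}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Assume for contradiction that $\rho \leq q - 1$. Lemma~\ref{lem:general} and Theorem~\ref{thm:main} give
$$ (3m-2)(s-1) + (3n-2)(q-1) < \tau(\Scal, \Tcal) \leq (3m-2)s + (3n-2)(q-1) - \frac{n}{2} . $$
Hence $n/2 < 3m-2$, which contradicts $n \geq 8m$.

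For the last claim, take $\FF = \CC$, $s = \gamma(m)$, and $q = \gamma(n)$. The entries of $\Scal$ and $\Tcal$ are then algebraically independent, by Theorem~\ref{thm:dimension}. The pairs that satisfy~\eqref{eqn:strassen} form a constructible set defined over $\QQ$. This set contains a point with algebraically independent coordinates, so it contains a dense Zariski open set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
There is nothing to prove if $\rho = q$. If $\rho \leq q-1$, then
\begin{equation}
\label{eqn:B}
(3n-2)(q-1) < \tau(\Tcal) \leq \tau(\Scal, \Tcal) \leq (3m-2) s + (3n-2) \rho - \frac{n}{2} .
\end{equation}
Since $(3m-2)/(3n-2) \leq m/n$, this implies $\rho > q - 1 - ms/n$. Hence $\rho \geq q - \lceil ms/n \rceil$, which is the first claim. Substituting $\rho \leq q - 1$ in~\eqref{eqn:B} gives $n/2 < (3m-2)s$, which is impossible if $n > 6ms$.
\end{proof}

\begin{corollary}
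\label{cor:equal}
Let $n \geq 32$ and let $\Scal, \Tcal \in (\FF^n)^{\otimes 3}$ be a general pair, of ranks $s \leq \frac13 \lfloor n/8 \rfloor^2$ and $q \leq \gamma(n)$. Then $\rk(\Scal \oplus \Tcal) = s + q$.
\end{corollary}

\begin{proof}
Let $m = \lfloor n/8 \rfloor$ and let $\Scal'$ be the leading $m \times m \times m$ block of $\Scal$. Since $s \leq \gamma(m)$, the tensors $\Scal'$ and $\Tcal$ form a general pair of ranks $s$ and $q$. Theorem~\ref{thm:A} gives $\rk(\Scal \oplus \Tcal) \geq \rk(\Scal' \oplus \Tcal) = s + q$.
\end{proof}

\begin{example}
General complex tensors of formats $10 \times 10 \times 10$ and $80 \times 80 \times 80$ have ranks $36$ and $2152$. Their direct sum has rank $2188$, by Theorem~\ref{thm:A}. In comparison, counting parameters in $(\CC^{90})^{\otimes 3}$ gives the lower bound $1915$. Substituting the ten slices of the smaller tensor, and then using the rank of the larger one, gives $2162$.
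\end{example}

\begin{example}
Let $\Scal \in (\FF^9)^{\otimes 3}$ be the tensor of $3 \times 3$ matrix multiplication. Its rank is unknown, but is at most $27$. Theorem~\ref{thm:B} shows that~\eqref{eqn:strassen} holds for $\Scal$ and a general $\Tcal \in (\FF^n)^{\otimes 3}$, for all $n > 1458$.
\end{example}

\section{The symmetric rank}
\label{sec:sym}

The direct sum of two symmetric tensors is the sum of two cubic forms in disjoint sets of variables. A cubic form is {\em general of symmetric rank $q$} if it is a sum of $q$ cubes of linear forms with algebraically independent coefficients, where $q$ is at most the generic complex symmetric rank. In $n \geq 6$ variables, the generic symmetric rank is $\lceil (n+1)(n+2)/6 \rceil$, by Theorem~\ref{thm:dimension}.

Substitution in two factors does not preserve the symmetry of a decomposition, so we use Lemma~\ref{lem:sylvester}(i) in place of Proposition~\ref{prop:substitution}. The resulting bound involves the {\em symmetric decomposable flattening rank} $\sdrk_2 \Scal$ from~\cite{WS23}. This is the least number of symmetric rank one matrices whose span contains the slices of $\Scal$. It satisfies $\rk \Scal \leq \sdrk_2 \Scal \leq \srk \Scal$.

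\begin{theorem}
\label{thm:C}
Let $n \geq 8m \geq 32$. Let $\Tcal \in (\FF^n)^{\otimes 3}$ be general of symmetric rank $q$, and let $\Scal \in (\FF^m)^{\otimes 3}$ be any symmetric tensor with $n > 6m \srk \Scal$. Then
$$ \srk(\Scal \oplus \Tcal) \geq \sdrk_2 \Scal + \srk \Tcal . $$
If $\rk \Scal = \srk \Scal$, or if $\Scal$ is general of some symmetric rank, then
$$ \srk(\Scal \oplus \Tcal) = \srk \Scal + \srk \Tcal . $$
\end{theorem}

The theorem follows from a statement about a single decomposition.

\begin{proposition}
\label{prop:sym}
Let $n \geq 8m \geq 32$ and let $\Tcal$ be general of symmetric rank $q$. Suppose that $\Scal \oplus \Tcal = \sum_{k=1}^r (x_k, z_k)^{\otimes 3}$, with $x_k \in \FF^m$ and $z_k \in \FF^n$. Let $\sigma \geq 0$ be an integer with $n > 6m\sigma$. If the matrices $x_k^{\otimes 2}$ span a space of dimension at least $\sigma$, then $r \geq \sigma + q$.
\end{proposition}

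\begin{proof}
Set $\rho := r - \sigma$ and assume for contradiction that $\rho \leq q - 1$. The number $(n+1)(n+2)/6$ is a multiple of $1/3$, and it exceeds $q-1$. Theorem~\ref{thm:dimension} therefore gives
\begin{equation}
\label{eqn:third}
\tau(\Tcal) = n \min \left\{ \frac{(n+1)(n+2)}{6}, \, q \right\} \geq n \rho + \frac{n}{3} .
\end{equation}

Let $X$ and $Y$ be the matrices with columns $x_k$ and $z_k$, let $y_1, \ldots, y_n$ be the rows of $Y$, and let $K := \QQ(X)$. The three relation spaces of $(X,X,X)$ are equal to one space $R$, of dimension at most $\rho$. As in Proposition~\ref{prop:step1}, define $U_0 := R$,
$$ U_\al := \{ v \in U_{\al-1} \mid \langle y_\al, v, \FF^m X \rangle = 0 \} , $$
$$ e_\al := \rho - \tau \big( y_\al \mid K(y_1, \ldots, y_{\al-1}) \big), \qquad g_\al := \dim U_{\al-1} - \dim U_\al . $$
The mixed blocks of $\Scal \oplus \Tcal$ vanish, so every row of $Y$ lies in $U_n$. In particular, $y_\al$ lies in $U_{\al-1}$, which is defined over $K(y_1, \ldots, y_{\al-1})$. Hence
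\begin{equation}
\label{eqn:symdim}
\rho - e_\al \leq \dim U_{\al-1} \leq \rho - (g_1 + \cdots + g_{\al-1}) .
\end{equation}
Set $G := \sum_\al e_\al = n\rho - \tau(Y \mid K)$. Summing~\eqref{eqn:symdim} over $\al$ gives $G \geq \sum_\al (n - \al) g_\al$.

Fix $\al$. Lemma~\ref{lem:derivation} gives $E \subseteq R$ of dimension $\rho - e_\al$ and $D \subseteq \FF^m$ of codimension $g_\al$, with $\langle E, U_\al, DX \rangle = 0$. We have $\dim U_\al \geq \rho - e_\al - g_\al$, by~\eqref{eqn:symdim}. Lemma~\ref{lem:sylvester}(i) shows that the support of $DX$ has size at most $2\sigma + 2e_\al + g_\al$. The other columns of $X$ lie in $D^\perp$, so Lemma~\ref{lem:columns} gives
$$ \tau(X) \leq 2m\sigma + 2m e_\al + g_\al (r + 2m) . $$
We average over $\al$ with weights $(n-\al)/\binom{n}{2}$, each of which is at most $2/n$. This gives
$$ \tau(X) \leq 2m\sigma + \left( \frac{4m}{n} + \frac{r + 2m}{\binom{n}{2}} \right) G . $$
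The first fraction is at most $1/2$. So is the second, because
$$ r + 2m = \rho + \sigma + 2m \leq \frac{(n+1)(n+2)}{6} + \frac{n}{2} \leq \frac{n(n-1)}{4} . $$
Hence $\tau(\Tcal) \leq \tau(X,Y) = \tau(X) + n\rho - G \leq n\rho + 2m\sigma$. This contradicts~\eqref{eqn:third}, since $n > 6m\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take a minimal symmetric decomposition $\Scal \oplus \Tcal = \sum_k (x_k, z_k)^{\otimes 3}$, and let $h$ be the dimension of the span of the $x_k^{\otimes 2}$. This span contains the slices of $\Scal$, so $h \geq \sdrk_2 \Scal$. Since $\srk \Tcal \leq q$, Proposition~\ref{prop:sym} with $\sigma = \sdrk_2 \Scal$ gives the lower bound. If $\rk \Scal = \srk \Scal$, then $\sdrk_2 \Scal = \srk \Scal$ and additivity follows.

Now let $\Scal$ be general of symmetric rank $s$. Let $d_p$ be the dimension of the closure of the complex cubics in $m$ variables of symmetric rank at most $p$. The sequence $d_p$ is strictly increasing until it reaches $\binom{m+2}{3}$. Hence $\tau(\Scal) = d_s > d_{s-1}$ and $\srk \Scal = s$. By Proposition~\ref{prop:sym}, it suffices to show that $h \geq s$.

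Regard the $x_k$ as linear forms, ordered so that $x_1^2, \ldots, x_h^2$ span all the $x_k^2$. Extend a derivation $\delta$ of $\QQ(\Scal)$ to the field generated by the coefficients of the $x_k$. Then $\delta \Scal = 3 \sum_k x_k^2 \, \delta x_k$ lies in the space
$$ W := \{ x_1^2 \ell_1 + \cdots + x_h^2 \ell_h \mid \ell_1, \ldots, \ell_h \text{ linear forms} \} . $$
The cubics $\delta \Scal$ span a space of dimension $\tau(\Scal)$, so $\dim W \geq d_s$. But $W$ is the image of the differential of the map $(\ell_1, \ldots, \ell_h) \mapsto \sum_k \ell_k^3$ at $(x_1, \ldots, x_h)$, so $\dim W \leq d_h$. Hence $d_h > d_{s-1}$, and $h \geq s$.
\end{proof}

We end with some questions that our results leave open.
\begin{itemize}
\item Does~\eqref{eqn:strassen} hold for two general $n \times n \times n$ tensors of the generic rank? We have not optimised the constant $8$ in Theorem~\ref{thm:A}. However, Step~3 needs $2m/n + 2\rho/n^2 < 1$, so the case $m = n$ requires another idea.
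\item Is the condition $n > 6m \rk \Scal$ needed for equality in Theorem~\ref{thm:B}? Can the corresponding condition in Theorem~\ref{thm:C} be removed when $\Scal$ is general?
\item Extend Theorem~\ref{thm:main} to tensors of higher order, and to more than two summands.
\item Does a general cubic form satisfy Comon's conjecture? As for direct sums, the difficulty is that the competing decompositions have more parameters in each term, subject to many equations. Lemma~\ref{lem:derivation} gives one way to use such equations.
\end{itemize}

\end{document}
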